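\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\CX{{\mathbb C}}
\def\QX{{\mathbb Q}}
\def\ZX{{\mathbb Z}}
\def\PX{{\mathbb P}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\gl{{\rm gl}}
\def\PV{{\rm PV}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\ab{{\rm ab}}
\def\Ga{{{\mathbb G}_a}}
\def\Gm{{{\mathbb G}_m}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\bN{{\mathbf N}}
\def\calC{{\mathcal C}}
\def\calO{{\mathcal O}}
\def\calV{{\mathcal V}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The parameterized inverse problem]{The inverse problem for\\ parameterized linear differential equations over differentially closed fields}
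\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem of parameterized Picard-Vessiot theory over $k(x)$ for every differentially closed field $k$, characterize the groups that occur both by their cohomology and by their quotients, and determine the least number of regular singular points needed to realize each of them.
\end{abstract}
\maketitle

\section{Introduction}
Consider a system
\begin{equation}\label{classical}
\frac{dY}{dx}=A(x)Y,\qquad A\in\gl_n(\CX(x)),
\end{equation}
whose singular points lie in a set $S$ of $d+1$ points of the Riemann sphere. Its monodromy is a representation of a free group of rank $d$ with values in its Picard-Vessiot group (PV-group). When the singularities are regular, the image is Zariski-dense by Schlesinger's theorem, and every representation arises from such a system (\cite{PuSi}, Chapter 5). A linear algebraic group is therefore the PV-group of a regular singular system \eqref{classical} exactly when $d$ of its elements generate a Zariski-dense subgroup. This holds for large $d$, which is how C.~and M.~Tretkoff \cite{Tre} solved the inverse problem over $\CX(x)$. Hartmann \cite{Har} solved it over every algebraically closed field of constants of characteristic zero. Feng and Wibmer \cite{FW}, building on work of Hrushovski \cite{Hru}, deduced this from the complex case by specialization. The version with prescribed regular singular points is due to Serafini and Wibmer; see \cite{BW}, where it is extended to embedding problems.

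\medskip
Now let the coefficients depend on parameters. Let $k$ be a field of characteristic zero that is differentially closed for a set $\Delta=\{\partial_1,\ldots,\partial_r\}$ of commuting derivations, $r\ge1$, and let $C$ be its field of constants. Extend $\Delta$ to $k(x)$ by $\partial_ix=0$. Cassidy and Singer \cite{CaSi} attach to a system
\begin{equation}\label{param}
\partial_xY=AY,\qquad A\in\gl_n(k(x)),
\end{equation}
its {\em parameterized Picard-Vessiot group} (PPV-group). This is a linear differential algebraic group, that is, a Kolchin-closed subgroup of $\GL_n(k)$. Some of these groups, such as $\Ga(k)$, are not PPV-groups over $k(x)$ (\cite{CaSi}, \cite{Lan}). When $k$ is a {\em universal} differential field, Mitschi and Singer (\cite{MS}, Corollary 5.2) realized every group having a finitely generated Kolchin-dense subgroup, and Dreyfus \cite{Dre} proved that no other group occurs.

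These theorems leave two questions. The first is whether universality is needed. The analytic construction gives no control on the field of coefficients, and Singer \cite{Sin} asked for a result over differentially closed fields, already for algebraic groups. Certain classes of groups have been realized over fields of Laurent series by patching (\cite{Mai}, \cite{Bac}). The second question, posed by Minchenko, Ovchinnikov and Singer (\cite{MOS1}, \S 2.3), is to decide from the structure of a group whether it has a finitely generated Kolchin-dense subgroup. This has been done for algebraic groups \cite{Sin}, for groups whose reductive quotient is constant \cite{MOS1}, and for reductive groups \cite{MOS2}.

\medskip
In this paper we answer both questions, for all groups and any number of parameters. Let $G\subset\GL_n(k)$ be a linear differential algebraic group. By a $G$-module we mean a finite-dimensional representation $W$ over $k$ given by differential polynomials in the matrix entries and $1/\det$. Let $Z^1(G,W)$ be the $k$-space of {\em cocycles}, the differential polynomial maps $z:G\to W$ with $z(gh)=z(g)+gz(h)$. Let $H^1(G,W)$ be its quotient by the coboundaries $g\mapsto gw-w$. We set
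\begin{equation}\label{nu}
\nu(G)=\max\left\{d(G/G^\circ),\ e(G),\ \sup_{W\ \rm simple}\left\lceil\frac{\dim Z^1(G,W)}{\dim W}\right\rceil\right\}\ \le\infty.
\end{equation}
Here $d(G/G^\circ)$ is the least number of generators of the finite group $G/G^\circ$, and $e(G)$ is $0$, $1$ or $2$ according as $G$ is trivial, commutative and nontrivial, or noncommutative. Our main result, Theorem~\ref{main}, contains the following.

\smallskip
\begin{quotation}\noindent{\em
Let $k$ be any differentially closed field. Then $G$ is a PPV-group over $k(x)$ if and only if $H^1(G,W)$ is finite-dimensional for each composition factor $W$ of the $G$-module $\gl_n(k)$. Given a nonempty finite set $S\subset\PX^1(C)$, it is the PPV-group of a regular singular system with singular points in $S$ if and only if $|S|\ge\nu(G)+1$.}
\end{quotation}
\smallskip

\noindent The cohomological condition is equivalent to the absence of certain explicit quotients. For one parameter it says that $G^\circ$ has no quotient $k^m\rtimes H$, with $m\ge1$ and $H$ an algebraic subgroup of $\GL_m(C)$ acting irreducibly.

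In Section 2, we count generators of linear algebraic groups. In Section 3, we construct differential specializations into $k$ that are injective on a given finitely generated group. In Section 4, we show that $\nu(G)$ is the least number of generators of a Kolchin-dense subgroup of $G$ and describe the groups for which it is infinite. In Section 5, we prove that differential specializations can be chosen to preserve the PV-group of a regular singular system. In Section 6, we combine this with the parameterized Riemann-Hilbert theorem of \cite{MS} to solve the inverse problem. We also show there that the second assertion above is false for arbitrary subsets $S$ of $\PX^1(k)$.

\section{Generators of linear algebraic groups}\label{secalg}

In this section $k$ is any algebraically closed field of characteristic zero and $\bG$ is a linear algebraic group over $k$, possibly disconnected. Modules and cocycles are algebraic, and $\nu(\bG)$ is defined by \eqref{nu}. Counting generators by means of cocycles is familiar for finite groups \cite{AG}. The reduction to a commutative unipotent radical goes back to Kovacic \cite{Kov} and is also used in \cite{Sin}. For related results on lifting generators, see \cite{BW}.

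The zeros of a cocycle form a closed subgroup. If $d$ elements generate a dense subgroup, evaluation at these elements therefore embeds $Z^1(\bG,W)$ in $W^d$, and we obtain
\begin{equation}\label{lower}
\nu(\bG)\le d.
\end{equation}
The same argument applies to linear differential algebraic groups with the Kolchin topology.

Write $\bG=U\rtimes R$, where $U$ is the unipotent radical and $R$ is reductive \cite{Mos}. The group $U^{\ab}=U/[U,U]$ is a vector space and a semisimple $R$-module. The group $U$ acts trivially on every simple $\bG$-module.

\begin{lemma}\label{cocycles}
\begin{itemize}
\item[1)] Let $W$ be a simple $\bG$-module. Its cocycles are the maps
\[z(uh)=\phi(u)+hw-w\qquad(u\in U,\ h\in R)\]
with $\phi\in\Hom_R(U^{\ab},W)$ and $w\in W$. In particular, $\dim H^1(\bG,W)$ is the multiplicity of $W$ in $U^{\ab}$.
\item[2)] If a proper closed subgroup $\bH$ of $\bG$ maps onto $R$, then some nonzero cocycle with values in a simple constituent of $U^{\ab}$ vanishes on $\bH$.
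\end{itemize}
\end{lemma}

\begin{proof}
The restriction of a cocycle to $U$ is an equivariant homomorphism of algebraic groups, so it induces a linear map on $U^{\ab}$. The restriction to $R$ is a coboundary because $R$-modules are semisimple. Conversely the formula defines a cocycle, which is a coboundary exactly when $\phi=0$. This proves 1).

In 2), $\bH\cap U$ is a proper subgroup of the nilpotent group $U$. Its image in $U^{\ab}$ is therefore a proper subspace. This subspace is stable under $\bH$, hence under $R$, so it is killed by a nonzero $\phi\in\Hom_R(U^{\ab},W)$ with $W$ simple. On $\bH$, the cocycle $uh\mapsto\phi(u)$ factors through $\bH/(\bH\cap U)\simeq R$, and so agrees with a coboundary. Subtracting this coboundary gives the required cocycle.
\end{proof}

Part 1) shows that $\nu(\bG)$ is finite and does not change when $k$ is replaced by an algebraically closed extension.

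\begin{prop}\label{complex}
If $k=\CX$ and $d\ge\nu(\bG)$, then $d$ elements generate a Zariski-dense subgroup of $\bG$.
\end{prop}

\begin{proof}
If $d=0$, then $\bG$ is trivial. If $d=1$, then $\bG$ is the direct product of a unipotent group of dimension at most one, a torus and a finite cyclic group. Choose a generator of a dense subgroup in each factor. The closed subgroup generated by their product contains the first factor by the Jordan decomposition, the second by taking a power, and then the third.

Let $d\ge2$. We first treat $R$ by a standard measure argument. A maximal compact subgroup $K$ of $R$ is Zariski-dense, and $K/K^\circ=\bG/\bG^\circ$. Choose components $K_1,\ldots,K_d$ of $K$ that generate this finite group. If a tuple in $K_1\times\cdots\times K_d$ topologically generates a proper closed subgroup $M$ of $K$, then $\dim M<\dim K$. The tuples lying in some conjugate of $M$ form a smooth image of the manifold $(K\times M^d)/M$, which has dimension
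\[\dim K+(d-1)\dim M<d\dim K.\]
They are therefore of measure zero. A compact Lie group has only countably many conjugacy classes of closed subgroups (\cite{Pal}, \S 1.7). Hence some $h_1,\ldots,h_d$ generate a dense subgroup of $K$, and so a Zariski-dense subgroup of $R$.

We now take $g_i=u_ih_i$ with $u_i\in U$. Let $W$ be a simple module of multiplicity $m$ in $U^{\ab}$, and let $\phi_1,\ldots,\phi_m:U^{\ab}\to W$ be the corresponding projections. Evaluation at the $g_i$ embeds the coboundaries in $W^d$. The image is independent of the $u_i$, and it has codimension at least $m$ because $\dim Z^1(\bG,W)\le d\dim W$. By the choice of the $u_i$ we can prescribe the vectors $(\phi_j(u_1),\ldots,\phi_j(u_d))\in W^d$ arbitrarily, for all $j$ and all $W$ at once. Make them linearly independent modulo the image of the coboundaries. Then no nonzero cocycle vanishes at all the $g_i$, and Lemma~\ref{cocycles} shows that these generate a dense subgroup.
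\end{proof}

The next lemma reduces the equality of two groups to two conditions that we shall be able to preserve under specialization. They correspond to the two steps of Hrushovski's algorithm \cite{Hru}.

\begin{lemma}\label{recognize}
Let $\bG\subset\GL_N$. There is a $\GL_N$-module $V$ such that a closed subgroup $\bH$ of $\bG$ equals $\bG$ as soon as
\begin{itemize}
\item[(a)] every $\bH$-stable line in $V$ is $\bG$-stable, and
\item[(b)] no nontrivial character of $\bG^\circ$ is trivial on $\bH^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many connected closed normal subgroups $\bN$ of $R$ for which $R^\circ/\bN$ is semisimple and nontrivial, since each is the product of the central torus of $R^\circ$ and some simple factors. By Jordan's theorem, the finite subgroups of $R/\bN$ have abelian subgroups of bounded index, so their simple modules have bounded dimension. The group $R/\bN$ has simple modules of arbitrarily large dimension, because its identity component does. Choose a simple $R/\bN$-module $V_\bN$ that is not simple for any finite subgroup. Now consider the following finite list of $\bG$-modules:
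\begin{enumerate}
\item the regular representation of $\bG/\bG^\circ$;
\item the Lie algebra of $R$;
\item the modules $V_\bN$;
\item for each simple constituent $W$ of $U^{\ab}$, the space $W\oplus Z^1(\bG,W)$ with the action $g(w,z)=(gw+z(g),z)$.
\end{enumerate}
They are all subquotients of the restriction of one $\GL_N$-module $V'$. Let $V$ be the exterior algebra of $V'$. Condition (a) implies that every $\bH$-stable subspace of $V'$ is $\bG$-stable, so the same holds in each module of the list.

In (1), the sum of the elements of the image of $\bH$ spans an $\bH$-stable line. It follows that $\bH$ meets every component of $\bG$. Let $R'$ be the image of $\bH$ in $R$ and $\bN$ its identity component. By (2), $\bN$ is normal in $R$. By (b), the connected reductive group $R^\circ/\bN$ has no nontrivial character and so is semisimple. If it were nontrivial, $V_\bN$ would be simple for the finite group $R'/\bN$. Hence $R'=R$. Finally, if a cocycle $z$ as in (4) vanishes on $\bH$, the span of $(0,z)$ is $\bH$-stable. It is then $\bG$-stable, which forces $z=0$. Lemma~\ref{cocycles} gives $\bH=\bG$.
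\end{proof}

\section{Differential specializations}\label{secspec}

From now on $k$ is a differentially closed $\Delta$-field with field of constants $C$. We begin with a variant of N\'eron's specialization theorem. Statements of this kind appear in \cite{Hru}, \cite{Fen} and \cite{FW}. We give a short $p$-adic proof of the form we need, in the spirit of Maulik and Poonen \cite{MP}.

\begin{lemma}\label{neron}
Let $Y$ be an irreducible variety and $J$ a commutative algebraic group, both over $C$. Let $\Gamma$ be a finitely generated group of morphisms $Y\to J$. Then evaluation at some point of $Y(C)$ is injective on $\Gamma$.
\end{lemma}

\begin{proof}
After shrinking $Y$, there are an \'etale map $\pi:Y\to{\mathbb A}^l$ and a point $y_0$ with $\pi(y_0)=0$. All the data are defined over a finitely generated field $K\subset C$. Embed $K$ in a finite extension $F$ of $\QX_p$, and extend this to an embedding of $\overline K\subset C$ in $\overline F$. Near $0$, the map $\pi$ has an analytic section $u\mapsto y(u)$ over $F$ with $y(0)=y_0$. The logarithm of $J$ is given by power series over $F$ and maps an open subgroup of $J(\overline F)$ isomorphically onto a ball in $\overline F^{\dim J}$. Set
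\[f_\gamma(u)=\log\bigl(\gamma(y(u))-\gamma(y_0)\bigr).\]
After rescaling $\pi$ by a power of $p$, we may assume that $f_\gamma$ is defined on the closed unit polydisk of $\overline F^{\,l}$ and is given there by convergent power series over $F$. Indeed, this can be arranged for generators of $\Gamma$, and it then holds for all $\gamma$ by additivity.

Let $\calV$ be the $F$-span of $1$ and the coordinates of all the $f_\gamma$. It is finite-dimensional. Reducing the elements of $\calV$ with integral coefficients modulo a uniformizer $\varpi$, we get a finite-dimensional space of polynomials. Let $D$ bound their degrees. Normalize the valuation so that $p$ has valuation $1$. Choose positive rational numbers $\kappa_1,\ldots,\kappa_l$ such that the sums $\sum\alpha_i\kappa_i$, for multi-indices $\alpha$ with $|\alpha|\le D$, are distinct and smaller than the valuation of $\varpi$. Let $u^*=(p^{\kappa_1},\ldots,p^{\kappa_l})$. A nonzero $f\in\calV$ can be scaled to have integral coefficients, at least one of which is a unit. The series $f(u^*)$ then has a unique term of least valuation. Thus no nonzero element of $\calV$ vanishes at $u^*$.

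Since $u^*$ is algebraic over $\QX$, the point $y(u^*)$ lies in $Y(\overline K)\subset Y(C)$. Suppose that $\gamma(y(u^*))=0$. Then $b=f_\gamma(u^*)=\log(-\gamma(y_0))$ has coordinates in $F$. The coordinates of $f_\gamma-b$ lie in $\calV$ and vanish at $u^*$, so $f_\gamma$ is constant. As $f_\gamma(0)=0$, we find that $\gamma(y_0)=0$ and that $\gamma$ vanishes on a $p$-adic neighborhood of $y_0$. This neighborhood is Zariski-dense, so $\gamma=0$.
\end{proof}

Let $L$ be a $\Delta$-field extension of $k$. A {\em specialization} is a differential $k$-algebra homomorphism $c:B\to k$, where $B\subset L$ is a differentially finitely generated $k$-algebra. Every such $B$ has a specialization, because $k$ is differentially closed. We write $f^c$ for the result of applying $c$ to the coefficients of an object $f$.

\begin{prop}\label{specialize}
Let $B$ be as above, $J$ a commutative algebraic group over $C$, and $\Gamma$ a finitely generated subgroup of $J(B)$. Then some specialization of $B$ is injective on $\Gamma$.
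\end{prop}

\begin{proof}
We are free to enlarge $B$. Let $\calC$ be the field of constants of $L$. Since $J$ is defined over $C$, we have Kolchin's logarithmic derivative
\[\ell:J(B)\to({\rm Lie}(J)\otimes_CB)^r.\]
Its $i$-th component is the difference of the two maps $J(B)\to J(B[\tau]/(\tau^2))$ induced by $b\mapsto b+\tau\partial_ib$ and $b\mapsto b$. It is a homomorphism that commutes with specializations, and its kernel on $\Gamma$ is $\Gamma_0=\Gamma\cap J(\calC)$.

The coordinates of the elements of $\ell(\Gamma)$ generate a finitely generated subgroup of $L$. This subgroup lies in $\Gamma_1b_1+\cdots+\Gamma_1b_m$, for some $b_i\in L$ linearly independent over $\calC$ and some finitely generated subgroup $\Gamma_1$ of $\calC$. Some generalized Wronskian $w$ of the $b_i$ is nonzero (\cite{Kol}, Chapter II, \S 1). Choose a finitely generated $C$-algebra $B_0\subset\calC$ with $\Gamma_0\subset J(B_0)$ and $\Gamma_1\subset B_0$. Enlarge $B$ to contain $B_0$, the $b_i$ and $1/w$. For every specialization $c$ of $B$, the $c(b_i)$ are then linearly independent over $C$, and $c(B_0)\subset C$.

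Let $Y={\rm Spec}\,B_0$, and let $\Sigma\subset Y(C)$ be the set of restrictions to $B_0$ of specializations of $B$. By elimination of quantifiers \cite{McG}, $\Sigma$ is defined by a Boolean combination of differential polynomial equations over $k$. On constant tuples these become polynomial equations, and expanding in a $C$-basis of $k$ turns them into polynomial equations over $C$. Thus $\Sigma$ is constructible. It is dense, because $B[1/f]$ has a specialization for each nonzero $f\in B_0$. So $\Sigma$ contains a dense open subset of $Y$.

Lemma~\ref{neron}, applied to this open subset and the group $J\times\Ga$, yields a specialization $c$ that is injective on $\Gamma_0$ and on $\Gamma_1$. Let $\gamma\in\Gamma$ satisfy $\gamma^c=0$. Then $\ell(\gamma)^c=0$. The independence of the $c(b_i)$ and injectivity on $\Gamma_1$ give $\ell(\gamma)=0$. Hence $\gamma\in\Gamma_0$, and so $\gamma=0$.
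\end{proof}

\begin{definition}
A property holds for {\em general} specializations if there are $B$, $J$ and $\Gamma$ as in Proposition~\ref{specialize} such that it holds for all specializations that are defined on an algebra containing $B$ and are injective on $\Gamma$.
\end{definition}

Taking products of the groups $J$ and of the groups $\Gamma$, we see that finitely many such properties hold simultaneously for general specializations. By Proposition~\ref{specialize} they then hold for at least one. A general specialization is defined and nonzero on any given finite subset of $L^*$.

\section{Finitely generated Kolchin-dense subgroups}\label{secgroups}

Let $G\subset\GL_n(k)$ be a linear differential algebraic group. We use the noetherianity of the Kolchin topology and three facts due to Cassidy (\cite{Cas}, Propositions 7, 11 and 31). Homomorphisms of linear differential algebraic groups have closed images. Closed subgroups of $k^m$ are defined by homogeneous linear differential equations. A Zariski-dense closed subgroup of $(k^*)^m$ contains $(C^*)^m$.

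\subsection{Prolongations and the number of generators}
For a $\Delta$-ring $B\supset\QX$ and $s\ge0$, let $B[\tau]_s=B[\tau_1,\ldots,\tau_r]/(\tau_1,\ldots,\tau_r)^{s+1}$. The truncated Taylor expansion
\[j_s:B\to B[\tau]_s,\qquad b\mapsto\sum_{|\alpha|\le s}\frac{\partial^\alpha b}{\alpha!}\tau^\alpha,\]
is a ring homomorphism. We regard $n\times n$ matrices over $B[\tau]_s$ as $N\times N$ matrices over $B$, where $N=n\binom{r+s}{s}$. Let $G_s\subset\GL_N(k)$ be the Zariski closure of $j_s(G)$, and let $U_s$ be its unipotent radical.

The ring $k\{G\}$ of differential polynomial functions on $G$ is the increasing union of the rings $k[G_s]$, and $G=j_s^{-1}(G_s)$ for large $s$. By density, every module and every cocycle of $G$ extends uniquely to $G_s$ for large $s$. The truncations $G_{s+1}\to G_s$ are surjective with unipotent kernels. Hence $R=G_s/U_s$ is independent of $s$, and the groups $G$, $G_s$ and $R$ have the same simple modules.

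The preimage of $G_0^\circ$ in $G_s$ is connected, so $(G\cap G_0^\circ)_s=G_s^\circ$ for all $s$. It follows that $G\cap G_0^\circ$ is connected and equals $G^\circ$, and that $G/G^\circ=G_s/G_s^\circ$. Therefore
\begin{equation}\label{sup}
Z^1(G,W)=\bigcup_sZ^1(G_s,W)\ \text{ for simple }W,\qquad\nu(G)=\sup_s\nu(G_s).
\end{equation}

\begin{lemma}\label{adjoint}
If a simple $G$-module $W$ is not a composition factor of $\gl_n(k)$, on which $G$ acts by conjugation, then $H^1(G,W)=0$. The following are equivalent:
\begin{itemize}
\item[1)] $\nu(G)<\infty$;
\item[2)] $\dim H^1(G,W)<\infty$ for each composition factor $W$ of $\gl_n(k)$;
\item[3)] $\dim U_s^{\ab}$ is bounded independently of $s$;
\item[4)] $\nu(G^\circ)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The $G$-module $U_s^{\ab}$ is a subquotient of ${\rm Lie}(G_s)\subset\gl_n(k[\tau]_s)$. Filter the latter by the order of vanishing in $\tau$. The successive quotients are sums of copies of $\gl_n(k)$. So only composition factors of $\gl_n(k)$ occur in $U_s^{\ab}$. Lemma~\ref{cocycles} and \eqref{sup} now give the first assertion and the equivalence of 1), 2) and 3). The groups $U_s$ are the same for $G$ and $G^\circ$, which gives 4).
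\end{proof}

\begin{lemma}\label{determined}
If $\nu(G)<\infty$, there is an $s$ such that $G$ is the only linear differential algebraic group $H\subset\GL_n(k)$ with $H_s=G_s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{adjoint} we can choose $s$ such that $G=j_s^{-1}(G_s)$ and $Z^1(G,W)=Z^1(G_s,W)$ for all simple $W$. Let $H_s=G_s$. Then $H\subset G$. If $H\ne G$, then for some $s'>s$ the group $H_{s'}$ is a proper subgroup of $G_{s'}$, and it maps onto $R$. By Lemma~\ref{cocycles}, a nonzero cocycle of $G$ with values in a simple module vanishes on $H$. This cocycle is a regular map on $G_s$ that vanishes on the dense subset $j_s(H)$, a contradiction.
\end{proof}

\begin{lemma}\label{jets}
For any $G$, any $s$ and any $d\ge\nu(G_s)$, there are $g_1,\ldots,g_d\in G$ such that the $j_s(g_i)$ generate a Zariski-dense subgroup of $G_s$.
\end{lemma}

\begin{proof}
The group $\bG=G_s$ is defined over a countable algebraically closed field, which embeds in $\CX$. By Proposition~\ref{complex}, there are an algebraically closed extension $\Omega$ of $k$ and a tuple $\gamma\in\bG(\Omega)^d$ generating a Zariski-dense subgroup of $\bG(\Omega)$. Let $X$ be the component of $\bG^d$ containing $\gamma$. Each word $w$ in the free group on $d$ letters defines a morphism $w:X\to\bG$.

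Let $V$ be as in Lemma~\ref{recognize}. Choose words $w_i$ such that the $w_i(\gamma)$ form a basis of the linear span of $\bG(\Omega)$ in $\End(V\otimes\Omega)$. A minor expressing their independence is a nonzero function $f\in k[X]$. A tuple at which $f$ does not vanish generates a group with the same linear span as $\bG$, so its closure satisfies condition (a).

The words that map $X$ into $\bG^\circ$ form a subgroup $\Phi$ of finite index in the free group. Both $\Phi$ and the character group of $\bG^\circ$ are finitely generated. Hence the functions $\chi\circ w$, for $w\in\Phi$ and $\chi$ a character, generate a finitely generated subgroup $\Gamma$ of $k[X]^*$. The image of $\Phi$ at $\gamma$ is dense in $\bG^\circ(\Omega)$, so for each $\chi\ne1$ some $\chi\circ w$ differs from $1$. Suppose that evaluation at a tuple is injective on $\Gamma$, and let $\bH$ be the closed subgroup generated by this tuple. Then no nontrivial character of $\bG^\circ$ is trivial on $\bH\cap\bG^\circ$. The character group is torsion-free, so condition (b) follows.

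The set $X'=\{g\in G^d\mid j_s(g)\in X\}$ is a product of cosets of $G^\circ$. Thus $k\{X'\}$ is a domain containing $k[X]$. Apply Proposition~\ref{specialize} with $B=k\{X'\}[1/f]$ and $J=\Gm$. We obtain a point $g\in X'$ such that $f(j_s(g))\ne0$ and evaluation at $j_s(g)$ is injective on $\Gamma$. Lemma~\ref{recognize} ends the proof.
\end{proof}

\begin{theorem}\label{generators}
The least number of elements generating a Kolchin-dense subgroup of $G$ is $\nu(G)$, where the value $\infty$ means that no finite set suffices. This number is finite if and only if the conclusion of Lemma~\ref{determined} holds.
\end{theorem}

\begin{proof}
The lower bound is \eqref{lower}. Suppose that the conclusion of Lemma~\ref{determined} holds for $s$, as it does for some $s$ when $\nu(G)<\infty$. Lemma~\ref{jets} gives $\nu(G_s)\le\nu(G)$ elements generating a group whose Kolchin closure $H$ satisfies $H_s=G_s$. Hence $H=G$, and both assertions follow.
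\end{proof}

\subsection{Obstructions}
We now identify the quotients responsible for $\nu(G)=\infty$.

\begin{definition}\label{obstruction}
An {\em obstruction} is a Kolchin-closed subgroup $Q$ of $k^m\rtimes\GL_m(F)$, where $m\ge1$ and $F$ is a Kolchin-closed subfield of $k$, such that the image of $Q$ in $\GL_m(F)$ acts irreducibly on the $k$-vector space $k^m$ and the translations in $Q$ span an infinite-dimensional $F$-vector space.
\end{definition}

\begin{lemma}\label{ring}
Let $\rho:G\to\GL(W)$ be a simple module of dimension $m$, and let $\Lambda\subset\End(W)$ be the Kolchin closure of the additive group generated by $\rho(G)$. In a suitable basis, $\Lambda$ is the ring of all $m\times m$ matrices over a Kolchin-closed subfield $F$ of $k$.
\end{lemma}

\begin{proof}
By continuity $\Lambda$ is a ring. If $a\in\Lambda$ is invertible in $\End(W)$, the descending chain of closed sets $a^i\Lambda$ is stationary, so $a^{-1}\in\Lambda$. By Burnside's theorem $\Lambda$ spans $\End(W)$ over $k$. Being an additive group, it is thus Zariski-dense, and it contains an element $a$ with distinct eigenvalues. Choose a basis in which $a$ is diagonal. The ring $\ZX[a]$ is Zariski-dense in the diagonal matrices. The invertible diagonal elements of $\Lambda$ therefore form a Zariski-dense closed subgroup of $(k^*)^m$, which must contain $(C^*)^m$. Hence $\Lambda$ contains the diagonal matrix units $E_{ii}$.

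It follows that $\Lambda=\bigoplus\Lambda_{ij}E_{ij}$, where the $\Lambda_{ij}$ are nonzero closed subgroups of $k$. The chain argument above shows that $F=\Lambda_{11}$ is a field. Rescale the basis so that $1\in\Lambda_{1j}$ for all $j$. A nonzero $b\in\Lambda_{j1}$ then lies in $\Lambda_{1j}\Lambda_{j1}\subset F$, so $1=bb^{-1}\in\Lambda_{j1}$. Thus $\Lambda$ contains all the $E_{ij}$, and every $\Lambda_{ij}$ equals $F$.
\end{proof}

\begin{prop}\label{quotients}
We have $\nu(G)<\infty$ if and only if no quotient of $G^\circ$ is an obstruction.
\end{prop}

\begin{proof}
By Lemma~\ref{adjoint} we may assume that $G$ is connected. Suppose that $\nu(G)<\infty$, and let $Q\subset k^m\rtimes\GL_m(F)$ be a quotient of $G$. By Theorem~\ref{generators}, finitely many elements generate a dense subgroup of $Q$. Let $T\subset k$ be the $F$-span of the coordinates of their translation parts. It is a homomorphic image of some $F^l$ and so is closed. Hence $Q\subset T^m\rtimes\GL_m(F)$, and $Q$ is not an obstruction.

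Conversely, suppose that no quotient of $G$ is an obstruction. Let $\rho:G\to\GL(W)$ be a simple module with kernel $N$, and let $\Lambda$ and $F$ be as in Lemma~\ref{ring}. By Lemma~\ref{adjoint} it suffices to show that $Z^1(G,W)$ is finite-dimensional.

We first show that the cocycles vanishing on $N$ form a finite-dimensional space. Such a cocycle $z$ is constant on the cosets of $N$. If some $\rho(g_0)$ is a scalar $\lambda\ne1$, then $z(g_0g)=z(gg_0)$ gives $(\lambda-1)z(g)=gz(g_0)-z(g_0)$, so $z$ is determined by $z(g_0)$. Otherwise, by Schur's lemma, $\rho(G)$ has trivial center. It has trivial unipotent radical since it acts irreducibly. Such a group has a finitely generated Kolchin-dense subgroup (\cite{MOS2}, \S 2.2.3). Lifts of the generators, together with $N$, generate a dense subgroup of $G$, so $z$ is determined by its values at these lifts.

It remains to show that this space has finite codimension. Each cocycle $z$ restricts to a $G$-equivariant homomorphism $N\to W$. The image $z(N)$ is the group of translations in the image of the homomorphism
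\[(z,\rho):G\to k^m\rtimes\GL_m(F).\]
By assumption it spans a finite-dimensional $F$-space. By noetherianity there are cocycles $z_1,\ldots,z_l$ such that the kernel of $\zeta=(z_1,\ldots,z_l):N\to W^l$ is killed by every cocycle. Every closed $G$-stable subgroup of $W^l$ is stable under $\Lambda$, and so is an $F$-space. Thus $\zeta(N)$ is an $F$-space with a finite basis $\zeta(n_1),\ldots,\zeta(n_q)$. Let $z$ be a cocycle vanishing at $n_1,\ldots,n_q$, and let $N'$ be its kernel in $N$. Then $\zeta(N')$ is closed and $G$-stable and contains this basis, so it equals $\zeta(N)$. Since $N'\supset\ker\zeta$, we have $N'=N$.
\end{proof}

\section{Specialization of regular singular equations}\label{seceq}

Let $K$ be an algebraically closed field of characteristic zero and $A\in\gl_N(K(x))$. The {\em singular points} of $Y'=AY$ are the poles of $A\,dx$ on $\PX^1(K)$. The system, or the matrix $A$, is {\em regular singular} if at each of them some gauge transformation in $\GL_N(K(x))$ makes the pole at most simple. This property is independent of the choice of $K$, and it passes to tensor constructions, subquotients and extensions. We refer to \cite{PuSi} for these facts and for Picard-Vessiot theory.

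Suppose that $0$ is not a singular point. Let $Z\in\GL_N(K[[x]])$ be the solution with $Z(0)=I$. We write $\PV(A)\subset\GL_N(K)$ for the group of matrices $Z^{-1}\sigma(Z)$, where $\sigma$ runs through the differential automorphisms of $K(x)(Z)$ over $K(x)$. Its formation commutes with algebraically closed extensions of $K$ (\cite{MS}, Proposition 3.1 and its proof). For a $\GL_N$-module $V$, let $A_V$ and $Z_V$ denote the induced system and its solution.

\begin{lemma}\label{lines}
A line in $V$ is stable under $\PV(A)$ if and only if it is spanned by $v(0)$ for a polynomial vector $v\in V\otimes K[x]$ satisfying
\begin{equation}\label{riccati}
v'+\lambda v=A_Vv
\end{equation}
for some $\lambda\in K(x)$. The coordinates of $v$ may be taken relatively prime.
\end{lemma}

\begin{proof}
If $Kv_0$ is stable, the ratios of the coordinates of $Z_Vv_0$ are invariant and so lie in $K(x)$. Hence $Z_Vv_0=hv$, where $v$ has relatively prime polynomial coordinates and $h\in K[[x]]^*$. Then \eqref{riccati} holds with $\lambda=h'/h$, and it shows that $\lambda$ is rational. Conversely, \eqref{riccati} and $v(0)\ne0$ imply that $\lambda$ has no pole at $0$. If $h\in1+xK[[x]]$ solves $h'=\lambda h$, then $hv=Z_Vv(0)$. Applying an automorphism $\sigma$, we see that its matrix multiplies $v(0)$ by $\sigma(h)/h$.
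\end{proof}

For specializations that need not respect derivations, the following result is contained in the work of Hrushovski \cite{Hru} and Feng and Wibmer \cite{FW}, and we follow their plan. We give the proof because Proposition~\ref{specialize} requires all the commutative groups involved to be defined over $C$.

\begin{prop}\label{preserve}
Let $L$ be an algebraically closed $\Delta$-field extension of $k$, and let $S\subset\PX^1(C)$ be finite with $\infty\in S$ and $0\notin S$. Let $A\in\gl_N(L(x))$ be regular singular with singular points in $S$. Assume that $\PV(A)=\bG(L)$ for an algebraic group $\bG\subset\GL_N$ defined over $k$. Then, for general specializations $c$, the matrix $A^c$ is regular singular with singular points in $S$, and $\PV(A^c)=\bG(k)$.
\end{prop}

\begin{proof}
Let $q=\prod_{a\in S\setminus\{\infty\}}(x-a)$. We take $B$ so large that $A$ has entries in $B[x,1/q]$. Then $Z\in\GL_N(B[[x]])$, and $Z^c$ is the normalized solution for $A^c$. The Laurent expansion of a given rational function at a given point has coefficients in $B$ once $B$ contains finitely many suitable elements. Applying this to the gauge transformations at the points of $S$ and to their inverses, we see that $A^c$ is regular singular. Let $\bH=\PV(A^c)$.

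\smallskip
\noindent{\em Step 1: $\bH\subset\bG$.} By Chevalley's theorem, $\bG$ is the stabilizer of a line $kv_0$ in some $\GL_N$-module. Lemma~\ref{lines} gives a solution $(v,\lambda)$ of \eqref{riccati} over $L$ with $v(0)=v_0$. For general $c$ it specializes to such a solution for $A^c$, so $\bH$ stabilizes $kv_0$.

We now verify conditions (a) and (b) of Lemma~\ref{recognize}. Let $V$ be the module given there.

\smallskip
\noindent{\em Step 2: condition} (a). For $a\in S$, let $u$ be the local parameter $x-a$ or $1/x$. Choose a rational gauge transformation $P_a$ taking the system $A_V$ to the form
\[u\frac{dy}{du}=(M_a+O(u))y.\]
We require that $B$ contain the Laurent coefficients of the $P_a^{\pm1}$ and the eigenvalues of the $M_a$. We also require that $c$ be injective on the additive group generated by $1$ and these eigenvalues.

Consider an $\bH$-stable line. Let $v$ and $\lambda$ be given by Lemma~\ref{lines} for $A^c$, with the coordinates of $v$ relatively prime. Since $v$ vanishes at no finite point, $\lambda$ has no poles outside $S$. For $a\in S$, write $P_a^cv=u^{m_a}w$, where $w$ is regular and nonzero at $u=0$, and write $\lambda\,dx=\lambda_a\,du/u$. Equation \eqref{riccati} becomes
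\[u\frac{dw}{du}+(m_a+\lambda_a)w=(M_a^c+O(u))w.\]
Hence $\lambda\,dx$ has at most a simple pole at $a$, with residue $c(\alpha_a)-m_a$ for some eigenvalue $\alpha_a$ of $M_a$. The residue theorem and the injectivity of $c$ give
\begin{equation}\label{fuchs}
\sum_{a\in S}m_a=\sum_{a\in S}\alpha_a.
\end{equation}

The difference between $m_a$ and the order of $v$ at $a$ is bounded by the pole orders of $P_a^{\pm1}$. This order of $v$ is $0$ for finite $a$ and $-\deg v$ for $a=\infty$. The right side of \eqref{fuchs} has finitely many possible values. Therefore all the $m_a$ and $\deg v$ are bounded in absolute value by an integer $D$ that is independent of $c$ and of the line. Moreover $\lambda=\tilde\lambda^c$, where
\[\tilde\lambda=\sum_{a\in S\setminus\{\infty\}}\frac{\alpha_a-m_a}{x-a}\]
belongs to a finite set that is independent of $c$.

For each $\tilde\lambda$ in this set, the equation $\tilde v'+\tilde\lambda\tilde v=A_V\tilde v$ with $\deg\tilde v\le D$ is a finite linear system over $B$. Invert in $B$ a nonzero minor of maximal size of each of these systems. By Cramer's rule, every solution of a specialized system then lifts to a solution over $B$. Thus $v=\tilde v^c$ for such a solution $\tilde v$. By Lemma~\ref{lines}, $g\tilde v(0)\wedge\tilde v(0)=0$ for all $g\in\bG(k)$. Applying $c$ shows that the line $kv(0)$ is $\bG$-stable.

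\smallskip
\noindent{\em Step 3: the differentials attached to characters.} The fixed field of $\bG^\circ(L)$ in $L(x)(Z)$ is a finite extension of $L(x)$ unramified outside $S$. Finite \'etale covers in characteristic zero do not change under extension of an algebraically closed base field (\cite{SGA}, Expos\'e XIII, 4.6). Since $S\subset\PX^1(C)$, this fixed field is therefore $L(X)$ for a smooth projective curve $X\to\PX^1$ {\em defined over $C$}. Its inclusion in $L((x))$ is the expansion at a point $\xi\in X(C)$ above $0$. We embed $k(X)$ in $k((x))$ by the same point.

Let $\chi_1,\ldots,\chi_l$ be a basis of the character group of $\bG^\circ$. There is nothing to prove if $l=0$. Over the algebraic closure of $L(x)$, the Picard-Vessiot ring becomes equivariantly isomorphic to the coordinate ring of $\bG$ (\cite{PuSi}, Theorem 1.28). It therefore contains nonzero eigenvectors $h_j$ for $\bG^\circ$ with characters $\chi_j$. Clearing denominators, we may write $h_j=p_j(x,Z)$, where $p_j$ is a polynomial over $L$ in $x$, the matrix entries and $1/\det$. For general $c$ the series $h_j^c=p_j^c(x,Z^c)$ is nonzero, and
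\begin{equation}\label{eigen}
p_j^c(x,Z^cg)=\chi_j(g)\,p_j^c(x,Z^c)\qquad\text{for all }g\in\bG^\circ(k).
\end{equation}
The $\omega_j=dh_j/h_j$ are rational differentials on $X_L$. No nontrivial integral combination $\sum n_j\omega_j$ has the form $df/f$ with $f\in L(X)^*$, since $\prod h_j^{n_j}$ would then be invariant under $\bG^\circ$. We claim that, for general $c$, the $\omega_j^c$ have the same property on $X_k$.

Let $Q_1,\ldots,Q_m\in X(L)$ be distinct points including all the poles of the $\omega_j$. Choose functions $f_1,\ldots,f_b$ whose divisors generate the group of principal divisors supported on these points. Let $\Omega$ be the additive group generated by the $\omega_j$ and the $df_i/f_i$. For $B$ large enough, these data extend over $X\times{\rm Spec}\,B$, the $Q_i$ are disjoint sections, and the $\omega_j$ have no poles outside them. We may also assume that the divisors of the $f_i$, the residues, and the expansions at $\xi$ commute with specialization. In particular $\omega_j^c=dh_j^c/h_j^c$. We require $c$ to be injective on three finitely generated groups:
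\begin{itemize}
\item the subgroup of $\Ga(B)$ generated by $1$ and the residues of the $\omega_j$;
\item the subgroup of ${\rm Jac}(X)(B)$ generated by the classes of the $Q_i-Q_1$;
\item the group $\Omega$, embedded in a power of $\Ga(B)$ by finitely many Laurent coefficients at $\xi$.
\end{itemize}
This is permitted because the Jacobian of $X$ is defined over $C$.

Suppose that $\omega=\sum n_j\omega_j$ satisfies $\omega^c=df/f$ with $f\in k(X)^*$. The residues of $\omega^c$ are integers. By the first requirement, the residues $\mu_i$ of $\omega$ at the $Q_i$ are the same integers, and $\sum\mu_iQ_i^c$ is the divisor of $f$. By the second, $\sum\mu_iQ_i$ is the divisor of a monomial $\tilde f$ in the $f_i^{\pm1}$. Then $\tilde f^c/f$ is constant, so $\omega-d\tilde f/\tilde f$ specializes to zero. By the third, $\omega=d\tilde f/\tilde f$. Hence all the $n_j$ vanish, which proves the claim.

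\smallskip
\noindent{\em Step 4: condition} (b). Suppose that $\prod\chi_j^{n_j}$ is trivial on $\bH^\circ$. By \eqref{eigen}, $h=\prod(h_j^c)^{n_j}$ is fixed by $\bH^\circ$ and so is algebraic over $k(x)$. Let $\delta$ be its degree over $k(X)$ and $f$ its norm. As $dh/h=\sum n_j\omega_j^c$ is defined over $k(X)$, we have $df/f=\delta\sum n_j\omega_j^c$. By Step 3, all the $n_j$ vanish. Lemma~\ref{recognize} now gives $\bH=\bG$.
\end{proof}

\section{The parameterized inverse problem}\label{secinv}

We return to the system \eqref{param}. After translating $x$ by an element of $C$, we may assume that $0$ is not a singular point. Let $Z\in\GL_n(k[[x]])$ be the solution with $Z(0)=I$. The field generated over $k(x)$ by the entries of $Z$ and all their $\Delta$-derivatives is a PPV-extension. Let $H\subset\GL_n(k)$ be the PPV-group with respect to $Z$.

The matrix $j_s(Z)$ is the normalized solution of the system with matrix $j_s(A)$. The group $H$ acts on the PV-extension $k(x)(j_s(Z))$ through $j_s$, with fixed field $k(x)$ \cite{CaSi}. The Galois correspondence therefore gives
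\begin{equation}\label{prolong}
\PV(j_s(A))=H_s.
\end{equation}
The derivations $\partial_i$ create no new poles, so $j_s(A)$ and $A$ have the same singular points. The matrix $j_s(A)$ is block triangular with diagonal blocks $A$, so it is regular singular if and only if $A$ is.

We shall use the following solution of the weak parameterized Riemann-Hilbert Problem (\cite{MS}, Theorem 5.1).

\smallskip
\begin{quotation}\noindent{\em
Let $S\subset\PX^1(\CX)$ have $d+1$ elements, and let $M_1,\ldots,M_{d+1}$ be analytic maps from a polydisk in $\CX^r$ to $\GL_n(\CX)$ with product $I$. Then the $M_i(t)$ are the monodromy matrices of an analytic fundamental solution of a system $\partial_xY=A(x,t)Y$, where $A$ is rational in $x$ with coefficients analytic on a smaller polydisk. The singular points of this system are regular and lie in $S$, and its poles can be taken simple except at one prescribed point of $S$.}
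\end{quotation}
\smallskip

\noindent We also use Seidenberg's theorem (\cite{Sei}; see \cite{MS}, \S 3.2). It states that a $\Delta$-field finitely generated over $\QX$ is isomorphic to a field of meromorphic functions on a domain in $\CX^r$, and that such a realization of a finitely generated subfield extends after shrinking the domain.

\begin{theorem}\label{main}
Let $k$ be a differentially closed $\Delta$-field of characteristic zero with constants $C$, and let $G\subset\GL_n(k)$ be a linear differential algebraic group. The following are equivalent:
\begin{itemize}
\item[1)] $G$ is the PPV-group of a PPV-extension of $k(x)$;
\item[2)] $G$ has a finitely generated Kolchin-dense subgroup;
\item[3)] $\dim H^1(G,W)<\infty$ for each composition factor $W$ of $\gl_n(k)$;
\item[4)] no quotient of $G^\circ$ is an obstruction in the sense of Definition~\ref{obstruction};
\item[5)] for some $s$, $G$ is the only Kolchin-closed subgroup $H$ of $\GL_n(k)$ with $H_s=G_s$;
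\item[6)] $\nu(G)<\infty$.
\end{itemize}
Furthermore, let $S\subset\PX^1(k)$ be finite and nonempty. If $G$ is the PPV-group of a regular singular system with singular points in $S$, then $|S|\ge\nu(G)+1$. The converse holds when $S\subset\PX^1(C)$. The system can then be chosen of size $n$, with at most simple poles except at one prescribed point of $S$.
\end{theorem}

\begin{proof}
Conditions 2) to 6) are equivalent by Lemma~\ref{adjoint}, Theorem~\ref{generators} and Proposition~\ref{quotients}. Theorem~\ref{generators} also shows that $\nu(G)$ depends only on the isomorphism class of $G$.

\smallskip
\noindent{\em Necessity.} Let $G$ be the PPV-group of \eqref{param}. To prove 3) we use the finiteness of de Rham cohomology, as Singer \cite{Sin} does to exclude $\Ga(k)$. Choose $q\in k[x]$ with $q(0)\ne0$ such that $A$ has entries in $\calO=k[x,1/q]$. By \eqref{prolong} and Tannakian duality (\cite{Kat}, \S 1), the $G_s$-modules form a category equivalent to the tensor category generated by $j_s(A)$. The latter is a full subcategory, closed under subquotients, of the category of free $\calO$-modules of finite rank with a connection. A simple module $W$ is a $G_0$-module, so it corresponds to a connection $M$ that is independent of $s$. We obtain $k$-linear injections
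\[H^1(G_s,W)={\rm Ext}^1_{G_s}(k,W)\hookrightarrow{\rm Ext}^1_{\calO[\partial_x]}(\calO,M)=M/\partial_xM.\]
The last space is finite-dimensional, whether or not the singularities are regular (\cite{Del}, Chapter II, \S 6). By \eqref{sup}, condition 3) holds.

Suppose in addition that $A$ is regular singular with singular points in $S$. The same is then true of $j_s(A)$. This system is defined over a countable algebraically closed field, which we embed in $\CX$. By Schlesinger's theorem (\cite{PuSi}, Theorem 5.8), its PV-group over $\CX(x)$ has a dense subgroup generated by $|S|-1$ elements. By \eqref{lower}, \eqref{prolong} and invariance under change of field, $\nu(G_s)\le|S|-1$ for all $s$. Hence $\nu(G)\le|S|-1$.

\smallskip
\noindent{\em Sufficiency.} Let $S\subset\PX^1(C)$ with $d=|S|-1\ge\nu(G)$. Constructing the required system will also prove that 6) implies 1). If $d=0$ we take $A=0$, so let $d\ge1$. After a M\"obius transformation over $C$, we may assume that the prescribed point is $\infty$ and that $0\notin S$. Choose $s$ as in 5). By Theorem~\ref{generators}, there are $g_1,\ldots,g_d$ generating a Kolchin-dense subgroup of $G$. Let $g_{d+1}=(g_1\cdots g_d)^{-1}$.

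Let $K_0\subset k$ be the $\Delta$-field generated by the entries of the $g_i$ and the finite points of $S$. By Seidenberg's theorem we may regard the $g_i$ as analytic maps from a polydisk to $\GL_n(\CX)$. The finite points of $S$, being constants, become complex numbers. The Riemann-Hilbert theorem above gives a matrix $A(x,t)$, with at most simple poles at the finite points of $S$, and a solution $Y$ with monodromy matrices $g_i$. Replacing $A$ by $Y(0,t)^{-1}AY(0,t)$ and $Y$ by $Y(0,t)^{-1}Y$, we may assume that $Y(0,t)=I$. The solution $j_s(Y)$ of the system $j_s(A)$ then has monodromy matrices $j_s(g_i)$.

Let $K_1$ be the $\Delta$-field generated over $K_0$ by the coefficients of $A$. It is countable, so there is a point $t_0$ at which all its nonzero elements are defined and nonzero. Evaluation at $t_0$ embeds $K_1$ in $\CX$ as a field. Under this embedding $j_s(A)$ becomes a regular singular system. By Schlesinger's theorem, its PV-group is the Zariski closure of the group generated by the $j_s(g_i)(t_0)$. Regular singularity, PV-groups and Zariski closures are compatible with extensions of algebraically closed fields. So over any algebraically closed field containing $K_1$, the matrix $j_s(A)$ is regular singular and $\PV(j_s(A))$ is the Zariski closure of the group generated by the $j_s(g_i)$.

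The quotient of $k\otimes_{K_0}K_1$ by a prime differential ideal embeds in an algebraically closed $\Delta$-field $L$. Over $L$ we have $\PV(j_s(A))=G_s(L)$. By Propositions~\ref{preserve} and~\ref{specialize}, there is a specialization $c$ such that $j_s(A)^c$ is regular singular with singular points in $S$ and has PV-group $G_s$. Since $c$ commutes with $\Delta$, we have $j_s(A)^c=j_s(A^c)$. Thus $A^c\in\gl_n(k(x))$ is regular singular with singular points in $S$, and its finite poles are at most simple. By \eqref{prolong}, its PPV-group $H$ satisfies $H_s=G_s$. By the choice of $s$, we conclude that $H=G$.
\end{proof}

For a single parameter the obstructions can be listed.

\begin{cor}\label{ordinary}
Let $k$ be an ordinary differentially closed field with constants $C$. A linear differential algebraic group $G$ is a PPV-group over $k(x)$ if and only if $G^\circ$ has no quotient $k^m\rtimes H$, where $m\ge1$ and $H$ is an algebraic subgroup of $\GL_m(C)$ acting irreducibly.
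\end{cor}

\begin{proof}
These groups are obstructions with $F=C$. Conversely, let $Q\subset k^m\rtimes\GL_m(F)$ be an obstruction. A proper closed subgroup of $k$ is a finite-dimensional $C$-space, so the only closed subfields of $k$ are $C$ and $k$. The condition on translations excludes $F=k$. The image $H$ of $Q$ in $\GL_m(C)$ is thus an algebraic group, and by Burnside's theorem it spans $\gl_m(C)$. The closed $H$-stable group $Q\cap k^m$ therefore equals $T^m$ for a closed subgroup $T$ of $k$. Since $T$ is infinite-dimensional over $C$, we have $T=k$ and $Q=k^m\rtimes H$.
\end{proof}

For $m=1$, the connected groups in this list are $\Ga(k)$, which was excluded in \cite{CaSi} and \cite{Lan}, and $\Ga(k)\rtimes\Gm(C)$, which is the example of \cite{Sin}, \S 4.

\begin{example}
Let $G=\bG(k)$, where $\bG$ is a connected almost simple algebraic group over $C$, and let $\mathfrak g$ be its Lie algebra over $k$. Then $G_s=\bG(k[\tau]_s)$, and the Lie algebra of $U_s$ is $\mathfrak g\otimes\mathfrak m$, where $\mathfrak m$ is the maximal ideal of $k[\tau]_s$. Since $\mathfrak g$ is perfect, $U_s^{\ab}=\mathfrak g\otimes\mathfrak m/\mathfrak m^2\simeq\mathfrak g^r$ for $s\ge1$. Hence $\dim Z^1(G,\mathfrak g)=r+\dim\mathfrak g$, and $H^1(G,W)=0$ for all other simple $W$. The least number of singular points of a regular singular system with PPV-group $G$ is therefore
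\[2+\lceil r/\dim\bG\rceil.\]
For $\SL_2(k)$, three points suffice exactly when $r\le3$, in agreement with the three parameters of the hypergeometric equation.
\end{example}

We end by showing that the hypothesis $S\subset\PX^1(C)$ cannot be removed from Theorem~\ref{main}. The example is modeled on Picard's solutions of the sixth Painlev\'e equation.

\begin{example}
Let $r=1$, let $k$ be the differential closure of $\overline{\CX(t)}$, and let $S=\{0,1,t,\infty\}$. Let $F=(\ZX/2\ZX)^3$ and $G=(\CX^*)^8\rtimes F$. Here the coordinates $z_\varepsilon$ of the torus are indexed by the characters $\varepsilon:F\to\{\pm1\}$, and $f\in F$ acts by $z_\varepsilon\mapsto z_\varepsilon^{\varepsilon(f)}$. All the $G_s$ are isomorphic to the reductive group $G_0$, so $\nu(G)=3=|S|-1$. We claim that $G$ is nevertheless not the PPV-group of a regular singular system over $k(x)$ with singular points in $S$.

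Let $E$ be the elliptic curve $y^2=x(x-1)(x-t)$, and let $\pi_1(t),\pi_2(t)$ be basic periods of $dx/y$. The Manin map of $E$ is obtained by applying the Picard-Fuchs operator of $\pi_1,\pi_2$ to the elliptic logarithm. Its kernel $E^\sharp$ contains the torsion points and is strongly minimal, that is, its definable subsets are finite or cofinite (see \cite{Mar}, Theorem 2.1). Its points over $\overline{\CX(t)}$ are torsion \cite{Man}. We recall why all its points over $k$ are torsion. The type of such a point over $\overline{\CX(t)}$ is isolated by a formula. If the point were not algebraic, this formula would define an infinite subset of $E^\sharp$ containing no torsion point, contrary to strong minimality.

Suppose that a system as above exists. The fixed field of $G^\circ$ is unramified outside $S$ and has group $F$, so it is $k(x)(\sqrt x,\sqrt{x-1},\sqrt{x-t})$. The group $F$ acts on $y$ by a nontrivial character $\varepsilon$. Consider the simple two-dimensional module on which the torus acts by ${\rm diag}(z_\varepsilon,z_\varepsilon^{-1})$, and on which $f\in F$ fixes or exchanges the basis vectors according to the sign $\varepsilon(f)$. Like every simple module, it embeds in the Picard-Vessiot ring. Let $h,\tilde h$ be the images of the basis vectors. Then $h$ is transcendental over $k(x)$, the product $h\tilde h$ lies in $k(x)$, and both $\partial_xh/h$ and $\partial_th/h$ lie in $k(E)$.

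The differential $\omega=(\partial_xh/h)\,dx$ on $E$ has only simple poles, because the system is regular singular. Its residues are integers at the points not above $S$. They are also integers at the four points above $S$. Indeed, these points are fixed by the involution $\iota:y\mapsto-y$, we have $\omega+\iota^*\omega=d(h\tilde h)/(h\tilde h)$, and $h\tilde h$ has even order there. Let $P\in E(k)$ be the sum, in the group law, of the residue divisor of $\omega$.

By Seidenberg's theorem we may regard the finitely many elements of $k$ involved as meromorphic functions of $t$. The periods of $\omega$ are independent of $t$, since $\partial_t\omega=d(\partial_th/h)$ is exact. By the reciprocity law for differentials of the first and third kinds, the elliptic logarithm of $P$ is then a constant linear combination of $\pi_1$ and $\pi_2$. Hence $P\in E^\sharp(k)$, and $mP=0$ for some $m\ge1$. It follows that $m\omega=df/f+a\,dx/y$ with $f\in k(E)^*$ and $a\in k$. Taking periods shows that $a\pi_1$ and $a\pi_2$ are constant. As $\pi_1/\pi_2$ is not constant, $a=0$. Then $h^m/f\in k$, which contradicts the transcendence of $h$.

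By Theorem~\ref{main}, the same group is the PPV-group of a regular singular system with singular points $0,1,a,\infty$ for every constant $a\ne0,1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem{Bac} A.~Bachmayr, \emph{New classes of parameterized differential Galois groups}, arXiv:1603.06797.

\bibitem{BW} J.~Bell and M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann-Hilbert correspondence}, arXiv:2610.38919.

\bibitem{Cas} P.~J.~Cassidy, \emph{Differential algebraic groups}, Amer. J. Math. \textbf{94} (1972), 891--954.

\bibitem{CaSi} P.~J.~Cassidy and M.~F.~Singer, \emph{Galois theory of parameterized differential equations and linear differential algebraic groups}, Differential Equations and Quantum Groups, IRMA Lect. Math. Theor. Phys., vol.~9, Eur. Math. Soc., 2007, 113--155.

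\bibitem{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol.~163, Springer, 1970.

\bibitem{Dre} T.~Dreyfus, \emph{A density theorem in parametrized differential Galois theory}, Pacific J. Math. \textbf{271} (2014), 87--141.

\bibitem{Fen} R.~Feng, \emph{Difference Galois groups under specialization}, Trans. Amer. Math. Soc. \textbf{374} (2021), 61--96.

\bibitem{FW} R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{Har} J.~Hartmann, \emph{On the inverse problem in differential Galois theory}, J. Reine Angew. Math. \textbf{586} (2005), 21--44.

\bibitem{Hru} E.~Hrushovski, \emph{Computing the Galois group of a linear differential equation}, Banach Center Publ. \textbf{58} (2002), 97--138.

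\bibitem{Kat} N.~M.~Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. \textbf{87} (1987), 13--61.

\bibitem{Kol} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{Kov} J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. \textbf{89} (1969), 583--608.

\bibitem{Lan} P.~Landesman, \emph{Generalized differential Galois theory}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4441--4495.

\bibitem{Mai} A.~Maier, \emph{Parameterized differential equations over $k((t))(x)$}, arXiv:1310.8141.

\bibitem{Man} Yu.~I.~Manin, \emph{Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem{Mar} D.~Marker, \emph{Rigid differentially closed fields}, arXiv:2201.04463.

\bibitem{MP} D.~Maulik and B.~Poonen, \emph{N\'eron-Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

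\bibitem{McG} T.~McGrail, \emph{The model theory of differential fields with finitely many commuting derivations}, J. Symbolic Logic \textbf{65} (2000), 885--913.

\bibitem{MOS1} A.~Minchenko, A.~Ovchinnikov and M.~F.~Singer, \emph{Unipotent differential algebraic groups as parameterized differential Galois groups}, J. Inst. Math. Jussieu \textbf{13} (2014), 671--700; arXiv:1301.0092.

\bibitem{MOS2} A.~Minchenko, A.~Ovchinnikov and M.~F.~Singer, \emph{Reductive linear differential algebraic groups and the Galois groups of parameterized linear differential equations}, Int. Math. Res. Not. (2015), 1733--1793; arXiv:1304.2693.

\bibitem{MS} C.~Mitschi and M.~F.~Singer, \emph{Monodromy groups of parameterized linear differential equations with regular singularities}, Bull. Lond. Math. Soc. \textbf{44} (2012), 913--930; arXiv:1106.2664.

\bibitem{Mos} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

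\bibitem{Pal} R.~S.~Palais, \emph{The classification of $G$-spaces}, Mem. Amer. Math. Soc. \textbf{36} (1960).

\bibitem{PuSi} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss., vol.~328, Springer, 2003.

\bibitem{Sei} A.~Seidenberg, \emph{Abstract differential algebra and the analytic case}, Proc. Amer. Math. Soc. \textbf{9} (1958), 159--164; II, ibid. \textbf{23} (1969), 689--691.

\bibitem{Sin} M.~F.~Singer, \emph{Linear algebraic groups as parameterized Picard-Vessiot Galois groups}, J. Algebra \textbf{373} (2013), 153--161; arXiv:1108.0406.

\bibitem{Tre} C.~Tretkoff and M.~Tretkoff, \emph{Solution of the inverse problem of differential Galois theory in the classical case}, Amer. J. Math. \textbf{101} (1979), 1327--1332.

\end{thebibliography}

\end{document}
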